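# A short proof of the nonlocal-to-local limit for the generalized Aw–Rascle–Zhang model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marconi and Spinolo proved that the nonlocal generalized Aw–Rascle–Zhang system with exponential kernel converges to the entropy solution of the local system. Their proof rests on a long Oleinik-type estimate. We replace it by one elementary inequality for the kernel, used once to bound the total variation and once to obtain the entropy condition. Global existence comes from a single ODE. The proof needs neither their concavity and smallness conditions on the velocity nor their second-order condition on the data, and it gives strong convergence of the density itself.

## 1. Introduction

### The result

For $t>0$ and $x\in\mathbb R$, consider

$$
\rho_t+(v\rho)_x=0,\qquad u_t+vu_x=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0). \tag{1}
$$

In the *local problem*, $v=V(\rho,u)$. In the *nonlocal problem*,

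$$
v=V(\xi,u),\qquad \xi=K\rho,\qquad Kh(x):=\frac1\varepsilon\int_x^\infty e^{(x-y)/\varepsilon}h(y)\,dy .
$$

Subscripts $1,2$ denote partial derivatives of functions of the two state variables. Put $I=[\inf u_0,\sup u_0]$ and $\mathcal R=[0,1]\times I$. We assume:

- **(H1)** $\rho_0\in L^1\cap BV(\mathbb R)$, $0\le\rho_0\le1$, $u_0\in W^{1,\infty}(\mathbb R)$, and $|u_0'|\le Z\rho_0$ for a constant $Z\ge0$.
- **(H2)** $V\in C^2(\mathbb R^2)$, $V(1,\cdot)=0$ on $I$, and $V_1<0$ on $\mathcal R$.

In particular, $V\ge0$ on $\mathcal R$. Set

$$
\gamma=V_2/V_1,\qquad L=Z\max_{\mathcal R}|\gamma|,\qquad \varepsilon_0=\frac1{2L+1}.
$$

By a *solution* of either problem we mean a pair such that, on every strip $[0,T]\times\mathbb R$, $\rho$ is bounded and $u$ is bounded and Lipschitz. The first equation, with its initial datum, holds weakly, and the second holds almost everywhere.

Let $f(\rho,u)=\rho V(\rho,u)$. An *entropy solution* is a solution of the local problem with $0\le\rho\le1$, $\rho\in C([0,\infty);L^1_{\rm loc})$, and

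$$
E_k(\rho,u):=\partial_t|\rho-k|+\partial_x\big[\operatorname{sgn}(\rho-k)\big(f(\rho,u)-f(k,u)\big)\big]+\operatorname{sgn}(\rho-k)f_2(k,u)u_x\le0
$$

in distributions, for every $k\in\mathbb R$.

**Theorem.** *Assume (H1) and (H2).*

**(a)** *For $0<\varepsilon\le\varepsilon_0$, the nonlocal problem has a unique solution $(\rho_\varepsilon,u_\varepsilon)$. It is global in time, and*

$$
0\le\xi_\varepsilon\le1,\qquad 0\le\rho_\varepsilon\le\frac1{1-L\varepsilon}\le2,\qquad |\partial_xu_\varepsilon|\le Z\rho_\varepsilon .
$$

**(b)** *The local problem has a unique entropy solution $(\rho,u)$. For every $T>0$,*

$$
\sup_{0\le t\le T}\Big(\|\rho_\varepsilon(t)-\rho(t)\|_{L^1(\mathbb R)}+\|\xi_\varepsilon(t)-\rho(t)\|_{L^1(\mathbb R)}+\|u_\varepsilon(t)-u(t)\|_{L^\infty(\mathbb R)}\Big)\to0\quad\text{as }\varepsilon\to0 .
$$

### Previous results

Marconi and Spinolo [MS1, Theorem 1.2] assume (H1), (H2), the sign conditions $u_0\ge0$ and $V_2\ge0$, and in addition

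$$
u_0'=z_0\rho_0,\qquad z_0'=\psi_0\rho_0,\qquad z_0,\psi_0\in L^\infty, \tag{2}
$$

$$
V_1\le-\alpha<0\ \text{ and }\ -\beta\le V_{11}\le0\ \text{ on }\mathcal R,\qquad \alpha^2>54\beta^2. \tag{3}
$$

They prove global existence with $\rho_\varepsilon\le2$ for small $\varepsilon$. For every $t>0$ they obtain $\rho_\varepsilon(t)\rightharpoonup^*\rho(t)$ in $L^\infty$, $\xi_\varepsilon(t)\to\rho(t)$ in $L^1_{\rm loc}$, and $u_\varepsilon(t)\to u(t)$ uniformly. Their limit is the solution given by [MS2, Theorem 1.1], which is an entropy solution in the sense above. All these conclusions follow from our theorem.

Their statement also contains the clause $\|\rho_\varepsilon\|_{L^\infty(\mathbb R_+\times\mathbb R)}\to1$. As the example $\rho_0=0$ shows, this must be read as $\limsup_{\varepsilon\to0}\|\rho_\varepsilon\|_\infty\le1$, which is what their argument gives. Part (a) proves it with a rate. Since $\|\rho_\varepsilon\|_\infty\ge\|\rho_0\|_\infty$, the limit equals $1$ whenever $\|\rho_0\|_\infty=1$.

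To my knowledge, [MS1] contains the only previous proof for this system. Amadori, Chiarello, Cipollone, Gong and Keimer [A+] use total variation bounds for a different system, in which the whole velocity is averaged. The scalar case, where $u$ is constant, has been treated by variation bounds [BS1, C+1, CCMS], Oleinik estimates [C+2], compensated compactness [CDH] and Hamilton–Jacobi methods [KP2].

### What is new

The proof in [MS1] has four main parts:

- an iteration scheme, with propagation of higher regularity and a stability result;
- a one-sided bound on $\xi_x$, which involves more than a dozen error terms and is coupled to the density bound by a continuity argument;
- the $BV$ chain rule, for the entropy condition;
- the uniqueness theorem of [MS2].

Our main observation is that one should estimate

$$
q=v_x/V_1=\xi_x+\gamma u_x
$$

in $L^1$. Its equation is linear and homogeneous in $q$ and contains no second derivative of $u$. The only singular term has the good sign, and there is just one error term. The density bound is obtained beforehand from a scalar linear ODE. No smoothing of the data is needed.

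As by-products, (2) and (3) are removed and $\rho_\varepsilon$ converges strongly. We use no result of [MS1] or [MS2]. Besides elementary ODE theory, characteristics for Lipschitz fields, and the Helly and Arzelà–Ascoli theorems, we quote only the classical uniqueness theorem for viscosity solutions.

Several ingredients are borrowed.

- The identity $\rho=\xi-\varepsilon\xi_x$ is used in [BS1, C+1]. The idea of bounding the variation of $\xi$ comes from [C+1], and for constant $u$ Section 3 reduces to their estimate.
- The choice of $q$ is suggested by the fact that $v$ is a Riemann invariant of the local system [AR].
- Entropy admissibility in the scalar case is due to [BS2, CCMS].
- Solving nonlocal conservation laws along characteristics is standard [KP1].

### The kernel

The operator $K$ preserves positivity and integrals, commutes with $\partial_x$, and does not increase the $L^1$ norm, the $L^\infty$ norm or the total variation. For bounded $h$,

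$$
\varepsilon(Kh)_x=Kh-h, \tag{4}
$$

and $Kh$ is the only bounded solution $F$ of $\varepsilon F_x=F-h$.

If $|\sigma|\le1$ and $\sigma h=|h|$, then $\sigma(Kh-h)\le K|h|-|h|$. By (4), this is the Kato-type inequality

$$
\sigma\,(Kh)_x\le (K|h|)_x. \tag{5}
$$

We drop the index $\varepsilon$ while it is fixed. Unless stated otherwise, $C$ depends only on $V|_{\mathcal R}$ and $Z$.

## 2. Global solutions: proof of (a)

Write the particle paths as $X(t,a)=a+\varepsilon Y(t,a)$. If $X(t,\cdot)$ is an increasing homeomorphism that pushes $\rho_0$ forward to $\rho(t)$, a change of variables gives $\xi(t,X)=e^YK(\rho_0e^{-Y})$. We therefore solve

$$
\varepsilon\dot Y=W:=V(\Xi,u_0),\qquad \Xi:=e^YK(\rho_0e^{-Y}),\qquad Y(0)=0 \tag{6}
$$

as an ODE in the Banach algebra $W^{1,\infty}(\mathbb R)$. The right side is Lipschitz on bounded sets, because $V\in C^2$ and $K:L^\infty\to W^{1,\infty}$ is bounded. So there is a unique maximal solution, and it continues as long as its norm stays bounded.

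**The bound $0\le\Xi\le1$.** Clearly $\Xi\ge0$. Let $m(t)=\|(\Xi(t)-1)_+\|_\infty$, so that $m(0)=0$. On a compact interval of existence, $\Xi$ is bounded. By (H2), $W\ge0$ where $\Xi\le1$, and $|W|\le\ell m$ where $\Xi>1$, with $\ell$ a local Lipschitz constant of $V$. Hence, where $\Xi>1$,

$$
\varepsilon\dot\Xi=W\Xi-e^YK(\rho_0e^{-Y}W)\le2\ell m\,\Xi .
$$

Thus $m(t)\le \mathrm{const}\cdot\int_0^tm$, and $m\equiv0$ by Gronwall's lemma.

**The Jacobian.** Let $J=X_a=1+\varepsilon Y_a$. By (4), $\varepsilon\Xi_a=J\Xi-\rho_0$. Differentiating (6) in $a$ gives $\dot J=V_1(\Xi_a+\gamma u_0')$, that is,

$$
\varepsilon\dot J=|V_1|\,(s-\Xi J),\qquad J(0)=1,\qquad s:=\rho_0-\varepsilon\gamma u_0'. \tag{7}
$$

For almost every $a$, this is a scalar linear ODE with $(1-L\varepsilon)\rho_0\le s\le2$ and $0\le\Xi\le1$. With $\kappa=\max_{\mathcal R}|V_1|/\varepsilon$, it gives

$$
e^{-\kappa t}\le J\le1+2\kappa t .
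$$

Since $W$ is also bounded, $Y$ stays bounded in $W^{1,\infty}$ on bounded time intervals, and so it is global. Moreover, (7) gives $\varepsilon\dot J\ge|V_1|\big((1-L\varepsilon)\rho_0-J\big)$, and therefore

$$
J\ge(1-L\varepsilon)\rho_0. \tag{8}
$$

**The solution.** The map $(t,a)\mapsto(t,X(t,a))$ is a bi-Lipschitz bijection of each strip. Write $h\circ X$ for $h(t,X(t,a))$, and define

$$
\rho\circ X=\rho_0/J,\qquad u\circ X=u_0 .
$$

Then $\xi\circ X=\Xi$ and $\dot X=v\circ X$, so $(\rho,u)$ solves (1), and $\|\rho(t)\|_1=\|\rho_0\|_1$. The bounds in (a) follow from $0\le\Xi\le1$, from (8), and from $u_x\circ X=u_0'/J$.

Conversely, the velocity of any solution is bounded and Lipschitz in $x$ on strips. The solution is therefore transported by its flow, and that flow solves (6). This proves uniqueness. ∎

We record one consequence. Let $N_0(x)=\int_{-\infty}^x\rho_0$. By (H1), $|u_0(x)-u_0(y)|\le Z|N_0(x)-N_0(y)|$. So we can fix a $Z$-Lipschitz function $U:\mathbb R\to I$ with $u_0=U(N_0)$. The mass to the left of a particle is conserved, and hence

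$$
u_\varepsilon(t,x)=U\Big(\int_{-\infty}^x\rho_\varepsilon(t,y)\,dy\Big). \tag{9}
$$

## 3. The variation bound

The function $\xi$ is Lipschitz on strips, because $\Xi$ is. Put

$$
w=\xi_t+v\xi_x,\qquad g=-\xi v_x,\qquad q=v_x/V_1=\xi_x+\gamma u_x .
$$

Then $g=b(\xi,u)\,q$, where $b(\xi,u):=-\xi V_1(\xi,u)\ge0$.

Substituting $\rho=\xi-\varepsilon\xi_x$ into the continuity equation gives $\xi_t+(v\xi)_x=\varepsilon w_x$. The left side equals $w-g$, so $\varepsilon w_x=w-g$. As $w$ is bounded, we conclude that

$$
w=Kg,\qquad \xi_t+(v\xi)_x=Kg-g. \tag{10}
$$

**Lemma 1.** *For every $T$ there is $C_T$, independent of $\varepsilon\le\varepsilon_0$, such that on $[0,T]$*

$$
\|\xi_x\|_1+\|\xi_t\|_1\le C_T,\qquad \|\rho-\xi\|_1\le C_T\,\varepsilon .
$$

*Proof.* Let $Q=J\,(q\circ X)=\Xi_a+\gamma(\Xi,u_0)u_0'$. Since $\dot\Xi=w\circ X$ and $u_0'=J\,(u_x\circ X)$,

$$
\dot Q=J\,\big(w_x+\gamma_1u_xw\big)\circ X .
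$$

For fixed $\varepsilon$, all these terms are bounded in $L^1$, because $|q|\le(\xi+\rho)/\varepsilon+L\rho$ and $w=K(bq)$.

Now $\|Q\|_1=\|q\|_1$, $\operatorname{sgn}(q)\,g=|g|$ and $|u_x|\le2Z$. So (5) gives, for almost every $t$,

$$
\frac d{dt}\|q\|_1=\int\operatorname{sgn}(q)\big((Kg)_x+\gamma_1u_xKg\big)\,dx\le\int(K|g|)_x\,dx+C\|g\|_1\le C\|q\|_1 .
$$

The last integral vanishes because $K|g|\in W^{1,1}(\mathbb R)$. Therefore

$$
\|q(t)\|_1\le e^{Ct}\big(\operatorname{TV}\rho_0+L\|\rho_0\|_1\big).
$$

The lemma follows from $|\xi_x|\le|q|+L\rho$, from $\xi_t=K(bq)-v\xi_x$, and from $\rho-\xi=-\varepsilon\xi_x$. ∎

## 4. Passage to the limit

**Lemma 2.** *Every sequence $\varepsilon\to0$ has a subsequence that converges, in the sense of (b), to an entropy solution.*

*Proof.* **Compactness.** By Lemma 1 and the Helly and Arzelà–Ascoli theorems, along a subsequence $\xi_\varepsilon$ and $\rho_\varepsilon$ converge in $L^1_{\rm loc}$, uniformly on bounded time intervals, to a common limit $\rho\in C([0,\infty);L^1_{\rm loc})$. It satisfies $0\le\rho\le1$ and $\rho(0)=\rho_0$.

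Particles have speed at most $C$, so for $t\le T$ and $R>0$,

$$
\int_{|x|>R+CT}\rho_\varepsilon(t)\,dx\le\int_{|x|>R}\rho_0\,dx .
$$

Hence $\rho_\varepsilon\to\rho$ in $L^1(\mathbb R)$, uniformly on $[0,T]$. By Lemma 1, the same holds for $\xi_\varepsilon$.

By (9), $u_\varepsilon$ converges uniformly on strips to $u=U(\int_{-\infty}^x\rho)$. Its first derivatives are uniformly bounded, so they converge weakly\*. Since $v_\varepsilon\to V(\rho,u)$ in $L^1_{\rm loc}$, both equations in (1) pass to the limit.

**Entropy.** Fix $k\in(0,1)$ such that the set $\{\rho=k\}$ has measure zero. This excludes only countably many $k$. Put

$$
\sigma=\operatorname{sgn}(\xi_\varepsilon-k),\qquad A=\int_k^{\xi_\varepsilon}b(y,u_\varepsilon)\,dy,\qquad r=g-A_x .
$$

The function $A$ is bounded and Lipschitz on strips. Since $b\ge0$, we have $\sigma A=|A|$ and $\sigma A_x=|A|_x$ almost everywhere. The terms containing $\partial_x\xi_\varepsilon$ cancel in $r$, so $|r|\le C|\partial_xu_\varepsilon|\le C$.

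The chain rule for Lipschitz functions, (10) and (5) give

$$
\begin{aligned}
E_k(\xi_\varepsilon,u_\varepsilon)=\sigma\,(Kg-g)
&=\sigma(KA)_x-|A|_x+\sigma\,(Kr-r)\\
&\le\partial_x\big(K|A|-|A|\big)+\sigma\,(Kr-r).
\end{aligned}\tag{11}
$$

For any uniformly bounded family $h_\varepsilon$, the functions $Kh_\varepsilon-h_\varepsilon=\varepsilon(Kh_\varepsilon)_x$ are uniformly bounded and tend to $0$ in distributions. So they tend to $0$ weakly\* in $L^\infty$. This applies to $|A|$ and to $r$.

By the choice of $k$, $\sigma\to\operatorname{sgn}(\rho-k)$ in $L^1_{\rm loc}$. Thus the right side of (11) tends to $0$ in distributions, and the left side tends to $E_k(\rho,u)$. This proves $E_k(\rho,u)\le0$.

For $k\notin[0,1]$, the conservation law gives $E_k(\rho,u)=0$. So the entropy inequality holds for a dense set of $k\in\mathbb R$. It extends to every $k$ because, by dominated convergence, $E_k$ is the mean of the limits of $E_j$ as $j\uparrow k$ and as $j\downarrow k$. ∎

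## 5. Uniqueness of the limit

Part (b) follows from Lemma 2 and the next lemma. At this point [MS1] quotes [MS2], which requires (2). We give a direct proof.

It uses the classical link between conservation laws and Hamilton–Jacobi equations (see [KR]). The device of integrating over the set where $N-\phi$ is nearly extremal is adapted from [DOW].

**Lemma 3.** *There is at most one entropy solution.*

*Proof.* Let $(\rho,u)$ be an entropy solution, and let $v=V(\rho,u)$. By the conservation law, there is a function $N$, bounded and Lipschitz on strips, with

$$
N_x=\rho,\qquad N_t=-f(\rho,u),\qquad N(0)=N_0 .
$$

**Step 1: $u=U(N)$.** Both $u$ and $N$ are annihilated by $\partial_t+v\partial_x$ almost everywhere. So is the Lipschitz function $\theta=|u-U(N)|$, which vanishes at $t=0$. Hence $(\rho\theta)_t+(v\rho\theta)_x=0$. Testing with $e^{-|x|}$ and applying Gronwall's lemma gives $\rho\theta=0$.

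Thus $v=V(0,u)$ almost everywhere on $\{\theta>0\}$, while $\nabla\theta=0$ almost everywhere on $\{\theta=0\}$. It follows that $\theta_t+V(0,u)\theta_x=0$ almost everywhere. This transport equation has a Lipschitz coefficient, so $\theta\equiv0$.

**Step 2: $N$ is a viscosity solution of**

$$
N_t+f(N_x,U(N))=0. \tag{12}
$$

Let $\phi\in C^1$, and suppose that $\pm(N-\phi)$ has a strict local maximum, equal to $0$, at a point $P$ with $t>0$. Put

$$
k=\phi_x(P),\qquad \lambda=\pm\big(\phi_t+f(k,u)\big)(P).
$$

By Step 1, the viscosity inequalities amount to $\lambda\le0$. Suppose that $\lambda>0$.

Let $G=(\delta\pm(N-\phi))_+$ in a small fixed ball around $P$, and $G=0$ outside it. For small $\delta>0$, the function $G$ is Lipschitz with compact support, and $0\le G\le\delta$. The nonempty open set $\Omega=\{G>0\}$ shrinks to $P$ as $\delta\to0$. In this step, $C$ denotes constants independent of $\delta$.

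Write $F=f(\rho,u)-f(k,u)$, so that $|F|\le C|\rho-k|$. Almost everywhere on $\Omega$, with errors that are uniform as $\delta\to0$,

$$
G_t=\mp F-\lambda+o(1),\qquad G_x=\pm(\rho-k)+o(1).
$$

The identity $\iint G_t=0$ gives

$$
(\lambda-o(1))\,|\Omega|\le C\iint_\Omega|\rho-k| .
$$

Next, test $E_k(\rho,u)\le0$ with $G$. The two terms containing $F|\rho-k|$ cancel, and we get

$$
(\lambda-o(1))\iint_\Omega|\rho-k|\le-\iint\Big(|\rho-k|\,G_t+\operatorname{sgn}(\rho-k)\,F\,G_x\Big)\le C\delta\,|\Omega| .
$$

Together these inequalities give $(\lambda-o(1))^2\le C\delta$, which is false for small $\delta$.

**Step 3: conclusion.** We use the uniqueness theorem of Crandall and Lions [CL, §V] in the following form:

> If $H:\mathbb R^2\to\mathbb R$ is Lipschitz, then $N_t+H(N,N_x)=0$ has at most one bounded, uniformly continuous viscosity solution on $[0,T]\times\mathbb R$ with a given initial value.

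Since $0\le N_x\le1$, only slopes $k\in[0,1]$ occur in Step 2. So in (12) we may use the Hamiltonian $H(n,k)=f(\min\{k_+,1\},U(n))$. It is Lipschitz and depends only on $V$ and the data. Hence $N$ is unique, and so are $\rho=N_x$ and $u=U(N)$. ∎

This completes the proof of the Theorem.

## Appendix. The Oleinik estimate

This appendix is not used above. It shows that working with $v_x$ also gives a short proof of the one-sided estimate [MS1, Proposition 3.1], without (2) and with $54$ replaced by $1$. As there, the bound does not involve $\operatorname{TV}\rho_0$.

**Proposition.** *Assume (H1), (H2), and $|V_{11}|\le\beta<\alpha\le|V_1|$ on $\mathcal R$. Then $\partial_x\xi_\varepsilon\ge-C(1+1/t)$ for all small $\varepsilon$. The constant and the threshold for $\varepsilon$ depend only on $V|_{\mathcal R}$ and $Z$.*

*Proof.* Let $p=v_x$ and $\nu=\partial_x[V_1(\xi,u)]$, and let $D$ denote differentiation along particle paths. Since $p\circ X=\dot J/J$ and $Dv=V_1w$, we have $Dp=-p^2+(V_1w)_x$. By (4) and (10), $w=-\xi p+\varepsilon w_x$. Therefore

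$$
Dp=-p^2-\nu\xi p-\mu w_x,\qquad \mu:=|V_1|-\varepsilon\nu .
$$

From $\varepsilon\xi_x=\xi-\rho$ and (a) we get $|\varepsilon\nu|\le\beta+C\varepsilon$. So $0\le\mu\le C$ for small $\varepsilon$. From $\xi_x=p/V_1-\gamma u_x$ we get $|\nu|\le(\beta/\alpha)|p|+C$ and $\xi_xp\le C$.

As in [C+2, MS1], insert $\xi=\rho+\varepsilon\xi_x$ under the kernel:

$$
-\varepsilon w_x=K(\xi p)-\xi p=K(\rho p)-pK\rho+\varepsilon K(\xi_xp)\le \bar p-p+C\varepsilon ,
$$

where $\bar p(t)$ is the essential supremum of $p(t,\cdot)$. With $c=(1-\beta/\alpha)/2$ and some $M>0$ depending only on $V|_{\mathcal R}$ and $Z$, it follows that

$$
Dp\le c\,(M^2-p^2)+\frac C\varepsilon\,(\bar p-p).
$$

Let $m(t)=M+1/(c(t+t_0))$, with $t_0>0$ so small that $m(0)\ge\bar p(0)$. Then $m'\ge c(M^2-m^2)$. Wherever $p>m$, we thus have $D(p-m)\le(C/\varepsilon)\|(p-m)_+\|_\infty$. Gronwall's lemma gives $p\le m$. Finally, $\xi_x=p/V_1-\gamma u_x\ge-m/\alpha-2L$. ∎
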